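\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\def\fg{{\mathfrak g}}
\def\fe{{\mathfrak e}}
\def\ff{{\mathfrak f}}
\def\fsl{{\mathfrak{sl}}}
\def\fso{{\mathfrak{so}}}
\def\fsp{{\mathfrak{sp}}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\w{\varpi}
\def\ord{\operatorname{ord}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exam}{Example}

\begin{document}

\title{A seven-parameter dimension formula for the exceptional series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every dominant weight of $E_8$ orthogonal to the simple root at the
branch node we attach a quotient of products of linear forms in one
variable. We evaluate it at each of the eight Lie algebras of Deligne's
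exceptional series, and find either zero or, up to sign, an explicit
multiple of the dimension of an explicit irreducible module. This extends a
formula of Landsberg and Manivel from four parameters to seven, and from five
Lie algebras to all eight. Their formulas for the second and third rows of the
magic square extend in the same way. Finally we show that no formula of the
same shape with eight parameters is compatible with the quartic trace identity
of the series.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how far the dimension formulas of Deligne \cite{del} and of
Cohen and de Man \cite{cdm} extend. Their subject is the exceptional series of
complex simple Lie algebras
$$\begin{array}{c|cccccccc}
a&-4/3&-1&-2/3&0&1&2&4&8\\ \hline
\fg_a&\fsl_2&\fsl_3&\mathrm{Lie}(G_2)&\fso_8&\ff_4&\fe_6&\fe_7&\fe_8
\end{array}$$
The dimensions of the $25$ nontrivial components of the first four tensor
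powers of $\fg_a$ are quotients of products of linear forms in $a$.

Landsberg and Manivel \cite[\S3]{lm} used triality to place $15$ of these
formulas in a family with four parameters, valid for $a=0,1,2,4,8$. In terms
of the fundamental weights $\w_i$ of $\fe_8$, numbered as in \cite{bou}, their
highest weights are $p\w_8+q\w_7+r\w_6+s\w_1$. For $a<0$ they treated the
weights $p\w_8$. The subfamilies $p\w_8+s\w_1$ and $p\w_8+q\w_7$ have since
been extended to Vogel's plane, together with their quantum analogs
\cite{lmu,mk,am}. Westbury \cite{we} has tabulated the fifth tensor power by
computer, and Lee \cite{lee} has found families built on the level one modules
of the seven algebras other than $\fe_8$. We know of no earlier formula that
enlarges the four-dimensional cone of \cite{lm}.

Our starting point is that one can move along the series by changing the label
of $\rho$ at the branch node of the Dynkin diagram of $E_8$. Put
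$$\rho_a=\rho+\Big(\frac a2-4\Big)\w_4 ,$$
where $\rho=\sum\w_i$, and let $\Lambda$ be the set of dominant weights
orthogonal to $\al_4$:
\begin{equation}\label{lam}
\la=p\w_8+q\w_7+r\w_6+s\w_1+l\w_2+m\w_3+n\w_5 .
\end{equation}
Long roots always have squared length $2$. Let $\Delta_0$ be the set of the
$63$ positive roots orthogonal to $\al_4$, and $\Delta_1$ the set of the $28$
positive roots $\eta$ with $(\eta,\al_4)=-1$. Writing
$\langle z\rangle_k=z(z+1)\cdots(z+k-1)$, define the rational function of $a$
\begin{equation}\label{D}
D_\la(a)=\prod_{\al\in\Delta_0}\frac{(\la+\rho_a,\al)}{(\rho_a,\al)}\;
\prod_{\eta\in\Delta_1}
\frac{\big\langle(\rho_a,\eta)+\frac a2-2\big\rangle_{(\la,\eta)}}
{\big\langle(\rho_a,\eta)\big\rangle_{(\la,\eta)}} .
\end{equation}

\begin{theo}\label{intro}
Let $\la\in\Lambda$ and let $a$ be any of the eight values above. Then $D_\la$
has no pole at $a$. Either $D_\la(a)=0$, or
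$$D_\la(a)=\pm\, e\,\dim V_\mu ,$$
where $e\in\{1,2,3,6,12\}$ and $V_\mu$ is an irreducible $\fg_a$-module with
Casimir eigenvalue $(\la,\la+2\rho_a)$. We have $e=1$ when $\fg_a$ has no
outer automorphism.
\end{theo}

Theorem \ref{main} says exactly when $D_\la(a)\neq0$, and gives $\mu$ and $e$
in every case. For $l=m=n=0$ the function $D_\la$ is that of \cite{lm}. In
section 4 we treat the third and second rows of the magic square, with six and
five parameters instead of the three and two of \cite{lm}.

One would like to include the last weight $\w_4$ as well. In section 5 we prove
that this cannot be done, in the following sense. The linear factors of Weyl's
formula for any irreducible $\fg_a$-module satisfy a quartic identity, and
those of $D_\la$ satisfy it for all $a$. No product of the same shape that gives
the dimensions of an eight-parameter family of $\fe_8$-modules can satisfy it at
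three further values of $a$ (theorem \ref{nogo}).

We owe to \cite{lm} the device of grouping the heights of roots into intervals.
The realization of the series by dual pairs in $E_8$ is discussed in \cite{dg}.
The roots of $E_7$ and half of the weights of its $56$-dimensional module are
also the ingredients of the Weyl vector of Lee, Sun and Wang \cite{lsw}, who
conjectured a dimension formula for the intermediate algebra $E_{7+1/2}$. That
case, $a=6$, is not considered here.

\section{The branch root of $E_8$}

Let $\Phi$ be the root system of $E_8$. The \emph{degree} of a root is its
coefficient on $\al_4$. The roots orthogonal to $\al_4$ form a system $\Phi_0$
of type $E_7$, with Weyl group $W_0$. We put $\Delta_2=\Delta_1+\al_4$, so that
the set of positive roots is
$\{\al_4\}\sqcup\Delta_0\sqcup\Delta_1\sqcup\Delta_2$.

Let $x$ be a vector and $x_i=(x,\al_i)$. Set
$$u=x_4,\quad A=x_2,\quad B_1=x_3,\quad B_2=x_3+x_1,\quad
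C_i=x_5+\cdots+x_{4+i}\quad(1\le i\le4),$$
and $B=B_1+B_2$, $C=C_1+\cdots+C_4$. From \cite[Planche VII]{bou} we read the
values of the roots on $x$, where $k=1,2$ and $i<j$:
$$\begin{array}{c|l|l}
\deg&\Delta_0&\Delta_1\\ \hline
0&B_2-B_1,\ \ C_j-C_i&A,\ \ B_k,\ \ C_i\\
1&u+A+B_k,\ \ u+A+C_i,\ \ u+B_k+C_i&u+A+B_k+C_i\\
2&2u+A+B_k+C_i+C_j,\ \ 2u+A+B+C_i&2u+A+B+C_i+C_j\\
3&3u+2A+B+C_i+C_j,\ \ 3u+A+B+C-C_i&3u+2A+B+C-C_i\\
4&4u+2A+B+B_k+C-C_i,\ \ 4u+2A+B+C&4u+2A+B+B_k+C\\
5&5u+3A+B+B_k+C,\ \ 5u+2A+2B+C&5u+3A+2B+C\\
6&6u+3A+2B+C+C_i&
\end{array}$$
Since $(x,\w_4)=30u+15A+10B+6C$, summing the last column gives
\begin{equation}\label{sum}
\sum_{\eta\in\Delta_1}\eta=2\w_4-15\al_4 .
\end{equation}

From now on $a$ is real and $u=\frac a2-3=(\rho_a,\al_4)$. By the
\emph{factors} of $D_\la$ we mean the linear forms $z$ displayed in (\ref{D}),
with the sign $\ep_z=1$ in the numerator and $\ep_z=-1$ in the denominator. None
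of them is identically zero. We first determine which of them vanish at a given
$a$. Let $Z(\la)$ be the set of the following roots, where $x=\la+\rho_a$:
\begin{itemize}
\item the $\ga\in\Delta_0$ with $(x,\ga)=0$,
\item the $\ga\in\Delta_1$ for which $(x,\ga)$ is an integer $\le0$,
\item the $\ga\in\Delta_2$ for which $(x,\ga)$ is an integer $\ge0$.
\end{itemize}
All of them have positive degree.

\begin{lemm}\label{order}
The order of vanishing of $D_\la$ at $a$ is $\ord\la=|Z(\la)|-|Z(0)|$. If it is
zero, the factors that vanish at $a$ contribute to $D_\la(a)$ the number
$$e=\prod_{\ga\in Z(\la)}\deg\ga\Big/\prod_{\ga\in Z(0)}\deg\ga .$$
\end{lemm}

\begin{proof}
Let $\eta\in\Delta_1$ and $\delta=\eta+\al_4$. The corresponding numerator has
the factors $(\rho_a,\delta)+1,\dots,(x,\delta)$. One of them vanishes if and
only if $\delta\in Z(\la)\setminus Z(0)$, while $\delta\in Z(0)$ implies
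$\delta\in Z(\la)$. The denominator has the factors
$(\rho_a,\eta),\dots,(x,\eta)-1$. One of them vanishes if and only if
$\eta\in Z(0)\setminus Z(\la)$, while $\eta\in Z(\la)$ implies $\eta\in Z(0)$.
The case of $\Delta_0$ is clear. Finally, $(\rho_a,\ga)$ has derivative
$\frac12\deg\ga$ with respect to $a$.
\end{proof}

The other factors are controlled by a generating function. Put
$[c]_v=(v^{c/2}-v^{-c/2})/(v^{1/2}-v^{-1/2})$. The set $\Omega$ of the $56$
vectors $\pm(\eta+\frac12\al_4)$, $\eta\in\Delta_1$, is the translate by
$\frac12\al_4$ of the set of all roots whose product with $\al_4$ is $-1$.
Hence it is stable under $W_0$. For any real vector $x$ with $(x,\al_4)=u$, let
$$\chi(x)=\sum_{\al\in\Phi_0}v^{(x,\al)}+[u+1]_v\sum_{\omega\in\Omega}v^{(x,\omega)}.$$
This is a $W_0$-invariant function of $x$.

\begin{lemm}\label{gen}
We have $\chi(\la+\rho_a)-\chi(\rho_a)=\sum_z\ep_z(v^z+v^{-z})$, the sum being
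over the factors of $D_\la$.
\end{lemm}

\begin{proof}
Let $y=(\rho_a,\eta)$. The term of $\chi(\rho_a)$ indexed by
$\eta+\frac12\al_4$ is
\begin{equation}\label{string}
[u+1]_v\,v^{y+u/2}=\frac{v^{y+u+1}-v^y}{v-1}.
\end{equation}
Adding $\la$ multiplies it by $v^{(\la,\eta)}$, and so increases it by
$\sum_{0\le i<(\la,\eta)}(v^{y+u+1+i}-v^{y+i})$. The opposite vector gives the
same expression in $v^{-1}$, and the terms from $\Phi_0$ are immediate.
\end{proof}

We now locate the smaller algebras of the series. For $a\ne8$ choose a set of
nodes $J$ as follows, where $i$ is any one of $2,3,5$:
$$\begin{array}{c|ccccc}
a&4&2&1,\ 0&-2/3,\ -1&-4/3\\ \hline
J&\{4\}&\{4,i\}&\{2,3,4,5\}&\{1,\dots,6\}&\{1,\dots,7\}
\end{array}$$
Let $E_J$ be the orthogonal complement of the $\al_j$, $j\in J$, and let
$x\mapsto\bar x$ be the orthogonal projection onto $E_J$. The root system $R_a$
of $\fg_a$ has a classical realization in $E_J$. For $a=1$ and $a=-2/3$ it
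consists of all the nonzero projections of roots of $E_8$, and otherwise it is
$\Phi\cap E_J$. We call positive the elements of $R_a$ that are projections of
positive roots.

\begin{prop}\label{restr}
The vector $\bar\rho_a$ is the half-sum of the positive roots of $\fg_a$.
Moreover, the function $\chi(x)-\sum_{\be\in R_a}v^{(\bar x,\be)}$ does not
depend on $x\in\rho_a+E_J$.
\end{prop}

\begin{proof}
Group the terms of $\chi(x)$ according to the projection $\be$ of their index.
Since $x-\bar x$ is fixed, we get $\chi(x)=\sum_\be m_\be v^{(\bar x,\be)}$ with
$m_\be$ independent of $x$. If $\be\in\Phi$, then $m_\be=1$. We claim that for
the other nonzero $\be$, and for arbitrary $a$, the coefficient $m_\be$ is as
follows:
$$\begin{array}{c|l}
\text{type of }J&m_\be\\ \hline
A_1&[\frac a2-2]_v\\
A_2&[\frac a2-1]_v\ \text{ times a power of }v\\
D_4&[a-1]_v+1\\
E_6&[2a+1]_v+[a+1]_v+1\\
E_7&[3a+4]_v+[2a+2]_v+[a+2]_v
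\end{array}$$
(The last three lines correspond to the intervals found in
\cite[\S\S3, 6]{lm}.)

Indeed, evaluate on $x-\bar x$ the roots lying over $\be$. A root of $\Phi_0$
with value $y$ contributes $v^y$, and an $\al_4$-string with values $(y,y+u)$
contributes (\ref{string}). In type $A_1$ there is a single string. In type
$A_2$ there is a string $(y,y+u)$ and one more root, of value $y-1$ or $y+u+1$.
In type $D_4$ we have the weights of an $8$-dimensional module of $\fso_8$.
They form the strings $(1,u+1)$ and $(-u-1,-1)$ and four single roots of values
$\pm(u+2),0,0$, whose total is $[2u+5]_v+1$.

For $E_6$ and $E_7$ we project in two steps. The case of $D_4$ expresses
$\chi(x)$, up to a constant, as a sum over the root system $F_4$, with
coefficient $1$ on the long roots and $1+[a-1]_v$ on the short ones. The simple
roots of this system are the projections of $\al_8,\al_7,\al_6,\al_1$. Their
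values on $\rho_a$ are $1,1,\frac a2,\frac a2$, because $\al_6$ and $\al_1$ are
lowest in their fibers and $1+(u+2)=\frac a2$.

In type $E_6$, the roots of $F_4$ over $\be$ are the weights of the
$\fsl_3$-module $S^2\mathbb C^3$ or of its dual. Three are long, with values
$0,\pm a$, and three are short, with values $0,\pm\frac a2$. In type $E_7$ they
are the weights of the third fundamental module of $\fsp_6$. The long ones have
the values $\pm e_1\pm e_2\pm e_3$ and the short ones the values $\pm e_i$,
where $(e_1,e_2,e_3)=(a+\frac12,\frac{a+1}2,\frac12)$. Adding up by means of
$[c]_v(v^y+v^{-y})=[c+2y]_v+[c-2y]_v$ proves the claim.

Since $[-c]_v=-[c]_v$, we find $m_\be=1$ for $a=1,-2/3$, and $m_\be=0$ for
$a=4,2,0,-1,-4/3$. This is the second assertion. By (\ref{sum}),
$$2\rho_a\equiv\sum_{\al\in\Delta_0}\al+(u+1)\sum_{\eta\in\Delta_1}\eta
\pmod{\mathbb R\al_4}.$$
Projecting, we get $2\bar\rho_a=\sum_{\be>0}m_\be|_{v=1}\,\be$, which is the
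first assertion.
\end{proof}

\begin{coro}\label{crit}
Suppose that $\la+\rho_a$ is $W_0$-conjugate to $\mu+\rho_a$, where
$\mu\in E_J$ is a dominant weight of $\fg_a$. Then $\ord\la=0$ and
$|D_\la(a)|=e\dim V_\mu$, with $e$ as in lemma \ref{order}. The Casimir
eigenvalue of $V_\mu$ is $(\la,\la+2\rho_a)$.
\end{coro}

\begin{proof}
Lemma \ref{gen} and proposition \ref{restr} give
$$\sum_z\ep_z(v^z+v^{-z})=
\sum_{\be\in R_a}\big(v^{(\mu+\bar\rho_a,\be)}-v^{(\bar\rho_a,\be)}\big).$$
Distinct powers of $v$ are linearly independent. So, after cancellation, the
numbers $|z|$ are exactly the factors of Weyl's formula for $\dim V_\mu$, none
of which is zero. Now apply lemma \ref{order}. For the last statement,
$|\la+\rho_a|^2-|\rho_a|^2=|\mu+\rho_a|^2-|\rho_a|^2=(\mu,\mu+2\bar\rho_a)$.
\end{proof}

To test the hypothesis we use the simple roots of $\Phi_0$. In the numbering of
\cite{bou} for $E_7$, they are
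$$\al_8,\quad \al_2+\al_4+\al_5,\quad \al_7,\quad \al_6,\quad
\al_3+\al_4+\al_5,\quad \al_1,\quad \al_2+\al_3+\al_4 .$$
With $b=\frac a2-1$, their values on $\la+\rho_a$ are the \emph{labels}
\begin{equation}\label{labels}
(y_1,\dots,y_7)=(p+1,\ l+n+b,\ q+1,\ r+1,\ m+n+b,\ s+1,\ l+m+b).
\end{equation}
The simple reflection $t_i\in W_0$ adds $y_i$ to the adjacent labels and then
changes the sign of $y_i$. The edges of the diagram are $13,34,24,45,56,67$.

For $J$ of type $D_4$, $E_6$, $E_7$, let $K=\{2,5,7\}$, $\{2,4,5,6,7\}$,
$\{2,\dots,7\}$ respectively. A vector $x$ with $(x,\al_4)=u$ lies in
$\rho_a+E_J$ if and only if its labels indexed by $K$ are those of $\rho_a$. The
reflections $t_i$, $i\in K$, do not change $\bar x$.

\section{The exceptional series}

We keep the notation (\ref{lam}) and put $N=l+m+n$. For $a=4$ the weight
$\bar\la$ has Dynkin labels $(p,l+n,q,r,m+n,s,l+m)$, and for $a=1$ it has Dynkin
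labels $(p,q,2r+N+n,2s+N+m)$. For $a=-2/3$ and $a=-1$, the weight $\w_8$ is the
highest root of $\fg_a$, the weight $\frac13\w_7$ is fundamental, and
$$\bar\la=p\w_8+\tfrac13(3q+4r+2s+3l+4m+5n)\w_7 .$$
For $a=-4/3$ we have $\bar\la=\big(p+\frac12(3q+4r+2s+3l+4m+5n)\big)\w_8$.

\begin{theo}\label{main}
Let $\la\in\Lambda$. In the cases listed below, $|D_\la(a)|=e\dim V_\mu$, and
the irreducible $\fg_a$-module $V_\mu$ has Casimir eigenvalue
$(\la,\la+2\rho_a)$. In all other cases with $a$ in the exceptional series,
$D_\la(a)=0$.

\smallskip\noindent
{\rm 1.} For $a>0$:
$$\begin{array}{c|c|c|l}
a&\text{condition}&\mu&e\\ \hline
8&\text{none}&\la&1\\
4&\text{none}&\bar\la&1\\
2&lmn=0&\bar\la&1\text{ if }N=0,\ \ 2\text{ if }N>0\\
1&N\le1&\bar\la&1
\end{array}$$
For $a=2$ we take $J=\{4,i\}$ with $(\la,\al_i)=0$.

\smallskip\noindent
{\rm 2.} For $a=0$, we have $\mu=p\w_8+q\w_7+r\w_6+s\w_1+\xi$, with
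$$\begin{array}{c|c|c|c||l}
(l,m,n)&\text{condition}&\xi&e&\text{word}\\ \hline
(0,0,0)&\text{none}&0&6,\,3\text{ or }1&\\
(1,0,0)&r=s=0&\w_7&2&46257\\
(0,1,0)&s=0&\w_6&3&657\\
(0,0,1)&r=0&\w_7+\w_1&3&425\\
(1,1,0)&r=0&\w_7+2\w_1&6&4257\\
(1,0,1)&s=0&2\w_6&6&6257\\
(2,0,0)&\text{none}&\w_6+\w_1&6&27\\
(0,2,0)&\text{none}&\w_6+2\w_1&6&57\\
(0,0,2)&\text{none}&2\w_6+\w_1&6&25\\
(1,1,1)&\text{none}&2\w_6+2\w_1&12&257
\end{array}$$
In the first line, $e=6,3,1$ when respectively none, one or both of $r,s$
vanish. The last column is used in the proof.

\smallskip\noindent
{\rm 3.} For $a<0$, with $p,q\ge0$ arbitrary:
$$\begin{array}{c|l|l}
a&\la&\mu\\ \hline
-2/3&p\w_8+q\w_7+\nu,\ \ \nu\in\{0,\,\w_1,\,\w_6,\,\w_1{+}\w_2,\,2\w_2,\,\w_2{+}\w_6\}&\bar\la\\
&p\w_8+\w_2&(p+1)\w_8+\frac13\w_7\\ \hline
-1&p\w_8+q\w_7+\nu,\ \ \nu\in\{0,\,\w_1{+}\w_6,\,\w_1{+}\w_3,\,\w_5{+}\w_6,\,\w_3{+}\w_5\}&\bar\la\\
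&p\w_8+\w_1&(p+1)\w_8\\
&p\w_8+\w_3&(p+2)\w_8\\
&p\w_8+\w_5&(p+1)\w_8+\w_7\\ \hline
-4/3&p\w_8+\nu,\ \ \nu\in\{0,\,\w_6,\,\w_2{+}\w_7,\,2\w_2\}&\bar\la\\
&\w_2&\w_8
\end{array}$$
Here $e=2$ if $a=-1$ and $\mu$ is not a multiple of $\w_8$, and $e=1$ otherwise.
\end{theo}

\begin{proof}
For $a=8$ the term of (\ref{D}) indexed by $\eta$ is the product of the Weyl
factors of $\eta$ and $\eta+\al_4$, and the Weyl factor of $\al_4$ is $1$. So we
assume $a\ne8$. We first check the hypothesis of corollary \ref{crit} in the
listed cases. We then compute $e$, and show that $\ord\la>0$ in the other cases.

\medskip\noindent{\em Step 1: conjugacy.}
For $a=4$ and $a=2$ the weight $\la$ already lies in $E_J$, as it does for $a=1$
and $N=0$. If $a=1$ and $N=1$, two of the labels $y_2,y_5,y_7$ equal $\frac12$
instead of $b=-\frac12$, and the two corresponding reflections correct them. For
$a=0$, applying the word of the table to (\ref{labels}), from left to right,
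gives the labels of $\mu+\rho_0$.

For $a<0$, write $(y_2,y_4,y_5,y_6,y_7)=(c_1-c_2,\dots,c_5-c_6)$. The sequence
$c$ is defined up to translation, and $t_2,t_4,t_5,t_6,t_7$ generate all its
permutations. For the weights $\nu$ of the table, in order, we may take
$$\begin{array}{lll}
a=-2/3:&3c=&041526,\quad 152604,\quad 260415,\quad 452601,\quad 641520,\quad 560412;\\
a=-1:&2c=&031425,\quad 251403,\quad 253401,\quad 451203,\quad 453201.
\end{array}$$
Each sequence is a permutation of the first one in its line.

For $a=-4/3$ we normalize $c$ by $c_1+c_2=-y_3$. Then $t_2,\dots,t_7$ generate
the permutations and the even changes of sign. The four sequences $3c$ are
$$(-4,1,-2,3,0,5),\quad(-4,1,-5,0,-3,2),$$
$$(-4,-2,-5,0,-3,-1),\quad(-1,-2,-5,0,-3,-4).$$
They are conjugate, since each has the absolute values $0,1,\dots,5$. This
settles the lines with $\mu=\bar\la$, and the conjugacies hold for negative
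$p,q$ as well.

In each of the five remaining lines there is a root $\ga\in\Phi_0$ with
$(\la+\rho_a,\ga)=1$ that we use to replace $\la$ by $\la-\ga$. For
$p\w_8+\w_2$, $p\w_8+\w_1$ and $p\w_8+\w_5$ we take
$\ga=\al_7=2\w_7-\w_6-\w_8$. For $p\w_8+\w_3$ we take
$$\ga=\al_1+2\al_2+3\al_3+4\al_4+3\al_5+2\al_6+\al_7=\w_3-\w_1-\w_8 .$$
For $\w_2$ at $a=-4/3$ we take $\ga=\al_8=2\w_8-\w_7$. Each time we arrive at a
case already treated, with the stated $\mu$.

\medskip\noindent{\em Step 2: the order and the number $e$.}
Call a root $\ga$ \emph{critical} if $(\rho_a,\ga)$ is an integer which is
$\le0$ for $\ga\in\Delta_0\cup\Delta_1$, and $<0$ for $\ga\in\Delta_2$. As $\la$
is dominant, $Z(\la)$ and $Z(0)$ differ only in critical roots. We read these
roots from the table of section 2, and name each by its value on $\la+\rho_a$.
We use the abbreviations
$$U=N+n+r,\qquad U'=N+m+s,\qquad M=l+2m+2n+r+s,$$
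$$L=2l+2m+3n+2r+s+q,\qquad T=3l+4m+4n+3r+2s+2q+p.$$
A condition in square brackets stands for $1$ if it holds and $0$ if not, and
$\la\equiv\la'$ means that $\la-\la'$ is a multiple of $\w_8$. For $a=4$ there
is no critical root, so $e=1$.

\medskip\noindent{\em The case $a=2$.}
The critical roots in $\Delta_0$ are $l+m$, $l+n$, $m+n$, of degree $1$. Those
in $\Delta_2$ are $l-1$, $m-1$, $n-1$, of degree $1$, and $N-1$, of degree $2$.
Hence $\ord\la=[lmn\ne0]$, and if the order is zero then $e=2^{[N>0]}$.

\medskip\noindent{\em The case $a=1$.}
The critical roots are $U,U'$ in $\Delta_0$ and $N-2$, $N+r-1$, $N+s-1$ in
$\Delta_2$, all of degree $2$. Since
$[U=0]+[N+r\ge1]=[U'=0]+[N+s\ge1]=1$, we get $\ord\la=[N\ge2]$, and $e=1$ if
the order is zero.

\medskip\noindent{\em The case $a=0$.}
Here $u=-3$, so exactly one of $\eta$, $\eta+\al_4$ lies in $Z(\la)$, unless
$\eta\in\Delta_1$ has the value $1$ or $2$, in which case neither does. Let $P$
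be the set of these $\eta$, and let $O=Z(\la)\cap\Delta_0$. The candidates are:
$$\begin{array}{c|l|l}
\deg&O\ \ (\text{value }0)&P\ \ (\text{value }1\text{ or }2)\\ \hline
0&&l+1,\ m+1,\ n+1,\ m+s+2,\ n+r+2\\
1&l+m-1,\ l+n-1,\ m+n-1,&N,\ N+r+1,\ N+s+1,\\
&l+m+s,\ m+n+s,\ l+n+r,\ m+n+r&N+r+s+2,\ N+r+q+2\\
2&U-1,\ U'-1,\ U+s,\ U+q,\ U'+r&M+1,\ M+q+2\\
3&M+l-1,\ M+l+q&L+2\\
4&L+m&
\end{array}$$
An element of $\Delta_1$ lies in $Z(\la)$ only if it is the root named $N$, and
$N=0$. Comparing with $\la=0$, where $|O|=9$ and $|P|=12$, we obtain
$$\ord\la=3+|O|-|P|,\qquad
e=\frac{12}{2^{[N=0]}}\,\frac{\prod_{\al\in O}\deg\al}{\prod_{\eta\in P}(1+\deg\eta)} .$$
For $N=0$ the order is zero by step 1, and
$e=6\cdot2^{-[r=0]-[s=0]}(2/3)^{[r=s=0]}$. For $N=1$ the table gives
$$\ord\la=1-[l=1,\ r=s=0]-[m=1,\ s=0]-[n=1,\ r=0],$$
and $e=2,3,3$ in the three cases of order zero.

For $N\ge2$, let $k$ be the number of those of $l,m,n$ that are $\le1$, minus
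the number of those of $l+m$, $l+n$, $m+n$ that equal $1$. Then
$$\ord\la=3-k-[N=2]-[m=s=0,\ ln\ne0]-[n=r=0,\ lm\ne0],$$
and $e=12/2^{[N=2]}$. We have $k=2$ if two of $l,m,n$ vanish, and $k=1$ if
exactly one does. If none vanishes, then $k\le3$, with equality only for
$(1,1,1)$. So the order is positive outside the listed cases.

\medskip\noindent{\em The case $a=-2/3$.}
The critical roots of degree $6$ are $T+n$ in $\Delta_0$ and $T-1$ in
$\Delta_2$, and exactly one of them lies in $Z(\la)$. The others have degree
$3$, so $e=1$ when the order is zero. They are
$$\begin{array}{ll}
\Delta_0:&M+l-2,\ \ M+l+q-1,\ \ M+l+q+p,\ \ M+l+q+r,\ \ M+n+q+r;\\
\Delta_2:&M-3,\ \ M+q-2,\ \ M+q+p-1,\ \ M+q+r-1.
\end{array}$$
Consider the three sums
$$[M+q+p\ge1]+[M+l+q+p=0],\qquad [M+q+r\ge1]+[M+l+q+r=0],$$
$$[M+q\ge2]+[M+l+q=1]+[M+n+q+r=0].$$
They all equal $1$, except that the last is $0$ for $\la\equiv\w_2$. Therefore
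$$\ord\la=[M\ge3]+[M+l=2]-[\la\equiv\w_2].$$
This is positive unless $\la\equiv\w_2$, or $M\le2$ and $M+l\ne2$. These are the
listed cases.

\medskip\noindent{\em The case $a=-1$.}
The critical roots are the root $M$ of $\Delta_1$, of degree $2$, and the
following:
$$\begin{array}{c|l|l}
\deg&\Delta_0&\Delta_2\\ \hline
2&U-2,\ U+s-1,\ U+q-1,&N-4,\ N+s-3,\ N+r-3,\\
&U+q+s,\ U+q+p,\ U+q+r,&N+r+s-2,\ N+r+q-2,\\
&U'-2,\ U'+r-1,\ U'+r+q&N+r+q+s-1,\ N+r+q+p-1\\
4&L+m-2,\ L+m+s-1,\ L+m+p-1,&L-3,\ L+p-2,\ L+p+q-1\\
&L+m+p+s,\ L+m+p+q&\\
6&T+n-1,\ T+n+r&T-2
\end{array}$$
Eight of them lie in $Z(0)$. Each of the following five sums equals $1$ for all
$\la$:
$$\begin{array}{l}
{[N+r+q+s\ge1]}+[U+q+s=0],\qquad [N+r+q+p\ge1]+[U+q+p=0],\\
{[L+p+q\ge1]}+[L+m+p+q=0],\\
{[L+p\ge2]}+[L+m+p=1]+[L+m+p+s=0],\\
{[T\ge2]}+[T+n=1]+[T+n+r=0].
\end{array}$$
The other roots of degree $4$ contribute
$\sigma=[L\ge3]+[L+m=2]+[L+m+s=1]$. This is $0$ for $\la\equiv0,\w_1,\w_3$ and
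$1$ otherwise, and $e=2^\sigma$ when the order is zero. The other roots of
degree $2$ contribute the three terms
\begin{align*}
&[U'+r+q=0]=[\la\equiv0],\\
&[N+r+q\ge2]+[U+q=1]+[U+q+r=0]=1-[\la\equiv\w_5+s\w_1],\\
&\Theta=[M=0]+[N\ge4]+[N+s\ge3]+[N+r\ge3]+[N+r+s\ge2]\\
&\qquad\quad+[U=2]+[U'=2]+[U+s=1]+[U'+r=1].
\end{align*}
Altogether,
$$\ord\la=\Theta-1-[\la\equiv\w_1]-[\la\equiv\w_3]-[\la\equiv\w_5+s\w_1].$$
If $N+r+s=0$, then $\Theta=1$. If $N+r+s=1$, then $\Theta=2$, and the order is
positive unless $\la\equiv\w_1,\w_3,\w_5$. Suppose $N+r+s\ge2$, so that
$\Theta\ge1$. For $\la\equiv\w_5+s\w_1$ we have $\Theta=3$ and the order is $1$.
Otherwise the order is positive unless $N+r\le2$, $N+s\le2$, $U\ne2$ and
$U'\ne2$. The solutions are $r=s=1$ for $N=0$; $m=s=1,r=0$ or $n=r=1,s=0$ for
$N=1$; and $m=n=1,r=s=0$ for $N=2$. These are the listed cases.

\medskip\noindent{\em The case $a=-4/3$.}
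The critical roots of degree $6$ are $T+n-2$, $T+n+r-1$, $T+n+r+q$ in $\Delta_0$
and $T-3$ in $\Delta_2$. As $T\le2$ forces $n=r=0$, exactly one of them lies in
$Z(\la)$. The others have degree $3$, so $e=1$ when the order is zero. They are
the root $L$ of $\Delta_1$ and
$$\begin{array}{ll}
\Delta_0:&M+l-3,\ \ M+l+q-2,\ \ M+l+q+p-1,\ \ M+l+q+r-1,\\
&M+l+q+p+r,\ \ M+n+q+r-1,\ \ M+n+q+p+r;\\
\Delta_2:&M-4,\ \ M+q-3,\ \ M+q+p-2,\ \ M+q+r-2,\ \ M+q+p+r-1.
\end{array}$$
Three of them lie in $Z(0)$. If $M+q=0$, then $\la=p\w_8$. If $M+q=1$, then
$\la\equiv\w_7,\w_1,\w_6$ or $\w_2$, and the order is respectively $1,1,0$ or
$[p\ge1]$. If $M+q=2$, the order is $[l=0]+[M+l=3]$, which is zero only for
$\la\equiv\w_2+\w_7$ and $\la\equiv2\w_2$. If $M+q\ge3$, at least four of the
roots from $\Delta_2$ lie in $Z(\la)$, and the order is positive.
\end{proof}

\begin{rem}
The proof of corollary \ref{crit} matches the two products factor by factor. So
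the theorem remains true for quantum dimensions when each factor $z$ is replaced
by $[z]_v$. Also, the line $D_4$ in the proof of proposition \ref{restr} holds
for all $a$. Taking $a$ large, so that all factors are positive, we see that for
$N=0$ the function $D_\la$ is the one of \cite[\S3]{lm}. In that case the number
$e$ at $a=0$ is the size of the orbit of $\mu$ under the diagram automorphisms.
\end{rem}

The formula of \cite{lm} reaches the $\ff_4$-modules whose last two Dynkin labels
are even. Theorem \ref{main} reaches all irreducible $\ff_4$-modules except those
for which one of these labels is zero and the other is odd. For $G_2$ it reaches
all but the $7$-dimensional module. For $\fe_7$ it reaches those whose labels at
the nodes $2,5,7$ have an even sum and satisfy the triangle inequalities.

\begin{exam}
The $\fe_8$-modules called $C^*$, $F^*$, $X_4$ and $E$ in \cite{cdm} are outside
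the cone of \cite{lm}. Their highest weights $\w_2$, $\w_3$, $\w_5$ and
$\w_2+\w_8$ belong to $\Lambda$. Putting $d=2(3a+7)(5a+8)/(a+4)=\dim\fg_a$, we
find for instance
\begin{align*}
D_{\w_2}&=\frac{5120\,(a+1)(a+2)^2(2a+3)(2a+5)(3a+7)}{(a+4)^3(a+6)(a+8)},\\
D_{\w_3}&=\frac{405\,(a+2)^2(2a+5)(3a+2)(3a+4)(3a+7)(3a+8)(5a+8)}{(a+4)^3(a+5)(a+6)^2},\\
D_{\w_5}&=\frac{d(d-1)(d-3)(d-14)}{24}.
\end{align*}
The six remaining modules of \cite{cdm} are $Y_3^*,Y_4^*,D^*,G^*,H^*,I^*$. They
are the images of modules in the cone of \cite{lm} under Deligne's involution,
and theorem \ref{main} makes no assertion about them.
\end{exam}

\section{The sub-exceptional and Severi series}

Let $\Phi'\subset\Phi$ be the subsystem spanned by $\al_1,\dots,\al_7$, or the
one spanned by $\al_1,\dots,\al_6$. For $a=1,2,4,8$, let $\fg'_a$ be the
semisimple Lie algebra whose roots are those of $\fg_a$ in the span of $\Phi'$.
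We obtain the third and second rows of the magic square:
$$\fsp_6,\ \ \fsl_6,\ \ \fso_{12},\ \ \fe_7\qquad\text{and}\qquad
\fsl_3,\ \ \fsl_3\times\fsl_3,\ \ \fsl_6,\ \ \fe_6 .$$
Let $D'_\la$ be the product (\ref{D}) taken only over the roots in $\Phi'$. It
depends on six, respectively five, of the coordinates of $\la$.

\begin{theo}
Let $a=1,2,4,8$. If $\la$ satisfies the condition in part {\rm 1} of theorem
\ref{main}, then $|D'_\la(a)|=e\dim V'_\mu$, with the same $\mu$ and $e$. Here
$V'_\mu$ is the irreducible $\fg'_a$-module whose highest weight is the
restriction of $\mu$. Otherwise $D'_\la(a)=0$.
\end{theo}

\begin{proof}
For $a=8$ this is Weyl's formula. For $a=1,2,4$, define $\chi$ and $Z(\la)$ using
only the roots in $\Phi'$. Lemmas \ref{order} and \ref{gen} were proved root by
root, so they still hold. Since $J\subset\{2,3,4,5\}$, each fiber of the
projection lies entirely inside or outside $\Phi'$, and the coefficients $m_\be$
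are unchanged. The roots of $\fg'_a$ form a standard Levi subsystem of $R_a$, so
$\bar\rho_a$ restricts to the half-sum of the positive ones. Thus corollary
\ref{crit} holds for conjugacy under the reflections in $\Phi_0\cap\Phi'$.
Finally, the reflections of step 1 and the critical roots of step 2 for these
values of $a$ involve only $\al_1,\dots,\al_6$.
\end{proof}

\begin{exam}
The adjoint representations of the second row and their Cartan powers are not
covered by the model of \cite[\S5]{lm}. They correspond to the multiples of
$\w_2$, and $D'_{\w_2}=4(a+1)(3a+2)/(a+4)$ takes the values $8,16,35,78$.
\end{exam}

\section{The general set up}

Can one have eight parameters? Dimensions impose only finitely many conditions on
a rational function of $a$, so we must say which formulas are allowed. Call
\emph{root product} an expression
$$P_\la(a)=\prod_{j}\big\langle z_j(a)\big\rangle_{(\la,\ga_j)}^{\ \ep_j},$$
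where $j$ runs over a finite set, the $\ga_j$ are positive roots of $E_8$, the
$z_j$ are affine functions of $a$, and $\ep_j=\pm1$. These data do not depend on
$\la$. Since $(z+k)/z=\langle z+1\rangle_k/\langle z\rangle_k$, Weyl's formula
for $\fe_8$, the formula of \cite[\S3]{lm} and (\ref{D}) are all root products.

To a quotient of products of factors $z$ we associate the power sums
$S_d=\sum_z\ep_zz^d$. In the exceptional series the trace of
$(\operatorname{ad}x)^4$ is proportional to the square of the Killing form (see
\cite{del}). For dimension formulas, this takes the form of the identity
\begin{equation}\label{Q}
3(a+2)^2\big(2S_4-(3a+7)(5a+8)S_2\big)=(a+4)S_2^2 .
\end{equation}

\begin{prop}
The factors of Weyl's formula for any irreducible $\fg_a$-module satisfy
(\ref{Q}). The factors of $D_\la$ satisfy (\ref{Q}) for every $\la\in\Lambda$ and
every $a$.
\end{prop}

\begin{proof}
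Let $(x,\al_4)=u$, and let $X=|x|^2-u^2/2$ be the squared length of the component
of $x$ orthogonal to $\al_4$. The Weyl group of $E_7$ has no basic invariant of
degree $4$. Evaluating at a root to fix the constants, we get
$$\sum_{\Phi_0}(x,\al)^2=36X,\quad \sum_{\Phi_0}(x,\al)^4=24X^2,\quad
\sum_\Omega(x,\omega)^2=12X,\quad \sum_\Omega(x,\omega)^4=6X^2.$$
Since $|\rho|^2=620$, $(\rho,\w_4)=135$ and $|\w_4|^2=30$, the value of $X$ at
$\rho_a$ is $X_0=620+270(u-1)+30(u-1)^2-u^2/2$.

Put $Y=X-X_0$ and $v=\exp t$, and let $2S_dt^d/d!$ be the term of degree $d$ in
$\chi(x)-\chi(\rho_a)$. Using $[c]_v=c+\frac{c^3-c}{24}t^2+\cdots$, we find
\begin{align*}
S_2&=6(u+4)Y=3(a+2)Y,\\
S_4&=3(u+5)(Y^2+2X_0Y)+3u(u+1)(u+2)Y\\
&=\tfrac32(a+4)Y^2+\tfrac32(a+2)(3a+7)(5a+8)Y.
\end{align*}
Eliminating $Y$ gives (\ref{Q}). For $x=\la+\rho_a$ this is the second assertion,
by lemma \ref{gen}. For $x=\mu+\rho_a$ with $\mu\in E_J$ it is the first
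assertion when $a\ne8$, by proposition \ref{restr}. For $\fe_8$ the first
assertion follows from $\sum_{\al>0}(x,\al)^2=30|x|^2$ and
$\sum_{\al>0}(x,\al)^4=18|x|^4$.
\end{proof}

\begin{theo}\label{nogo}
Let $\Gamma$ be the semigroup generated by eight linearly independent dominant
weights of $\fe_8$. Let $P$ be a root product such that $P_\la(8)=\dim V_\la$ for
all $\la\in\Gamma$. Then there are at most two values $a\ne8$ at which the factors
of $P_\la$ satisfy (\ref{Q}) for all $\la\in\Gamma$.
\end{theo}

\begin{proof}
Let $\la_0$ be the sum of the generators. For each positive root $\ga$ we have
$k_\ga=(\la_0,\ga)>0$. Consider the rational functions
$$F_\ga(t)=\frac{t+(\rho,\ga)}{t+(\rho,\ga)+1}\prod_{\ga_j=\ga}(t+z_j(8))^{\ep_j},
\qquad G_\ga(t)=\prod_{0\le i<k_\ga}F_\ga(t+i).$$
Comparing the hypothesis at $\la$ and at $\la+\la_0$, for $\la$ deep inside
$\Gamma$, gives $\prod_\ga G_\ga((\la,\ga))=1$. These $\la$ are Zariski dense, so
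this is an identity of rational functions. No two positive roots are proportional,
so each $G_\ga$ is constant. Then $F_\ga(t+k_\ga)=F_\ga(t)$, and $F_\ga$ is
constant too. Expanding it at infinity, we see that $\sum_{\ga_j=\ga}\ep_j=0$, and
that the affine function
$$w_\ga(a)=\sum_{\ga_j=\ga}\ep_jz_j(a)$$
satisfies $w_\ga(8)=1$.

Now $\sum_{0\le i<k}(z+i)^d=\frac{k^{d+1}}{d+1}+(z-\frac12)k^d+\cdots$. Hence $S_d$
is a polynomial in $\la$ of degree at most $d$, whose part of degree $d$ is
$\sum_\ga w_\ga(a)(\la,\ga)^d$. Define a symmetric operator $H=H(a)$ by
$$(H\la,\la)=\sum_\ga w_\ga(a)(\la,\ga)^2 .$$
It is an affine function of $a$, and $H(8)=30\,\mathrm{Id}$. If (\ref{Q}) holds on
$\Gamma$ at some $a$, its terms of degree four give
$$6(a+2)^2\sum_\ga w_\ga(a)(\la,\ga)^4=(a+4)(H\la,\la)^2 .$$
Apply the Laplacian in $\la$. It sends $(\la,\ga)^4$ to $24(\la,\ga)^2$, because
all roots have squared length $2$. It sends $(H\la,\la)^2$ to
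$4(\operatorname{tr}H)(H\la,\la)+8(H^2\la,\la)$. Thus
\begin{equation}\label{H}
36(a+2)^2H=(a+4)\big((\operatorname{tr}H)H+2H^2\big).
\end{equation}

Both sides of (\ref{H}) are polynomials in $a$ of degree at most three, and they
agree at $a=8$. If they agree at three other values, they are equal. Setting $a=-4$
then gives $H(-4)=0$, so that $H=\frac52(a+4)\,\mathrm{Id}$. With this value,
(\ref{H}) becomes the polynomial identity $36(a+2)^2=25(a+4)^2$, which is false.
\end{proof}

Among root products that satisfy the quartic identity along the series, seven
parameters is therefore the maximum, and (\ref{D}) attains it. The missing weight
$\w_4$ is that of the component $X_5$ of $\bigwedge^5\fe_8$. This agrees with what
is known about $X_5$. Its dimension formula \cite{mp} does not split into linear
forms over $\mathbb Q$, and its counterparts for $\ff_4$ and $\fe_6$ are reducible
\cite{we}.

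\begin{thebibliography}{99}

\bibitem{am} M.Y. Avetisyan and R.L. Mkrtchyan, \emph{On universal quantum
dimensions of certain two-parameter series of representations}, arXiv:1909.02076.

\bibitem{bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem{cdm} A.M. Cohen and R. de Man, \emph{Computational evidence for Deligne's
conjecture regarding exceptional Lie groups}, C. R. Acad. Sci. Paris {\bf 322}
(1996), 427--432.

\bibitem{del} P. Deligne, \emph{La s\'erie exceptionnelle de groupes de Lie},
C. R. Acad. Sci. Paris {\bf 322} (1996), 321--326.

\bibitem{dg} P. Deligne and B.H. Gross, \emph{On the exceptional series, and its
descendants}, C. R. Acad. Sci. Paris {\bf 335} (2002), 877--881.

\bibitem{lm} J.M. Landsberg and L. Manivel, \emph{Triality, exceptional Lie algebras
and Deligne dimension formulas}, Adv. Math. {\bf 171} (2002), 59--85;
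arXiv:math/0107032.

\bibitem{lmu} J.M. Landsberg and L. Manivel, \emph{A universal dimension formula for
complex simple Lie algebras}, Adv. Math. {\bf 201} (2006), 379--407.

\bibitem{lee} K. Lee, \emph{Highest-weight shifts in the fundamental characters of
the exceptional series}, arXiv:2612.21508.

\bibitem{lsw} K. Lee, K. Sun and H. Wang, \emph{On intermediate Lie algebra
$E_{7+1/2}$}, arXiv:2306.09230.

\bibitem{mp} A.J. Macfarlane and H. Pfeiffer, \emph{Representations of the
exceptional and other Lie algebras with integral eigenvalues of the Casimir
operator}, arXiv:math-ph/0208014.

\bibitem{mk} R.L. Mkrtchyan, \emph{On universal quantum dimensions},
arXiv:1610.09910.

\bibitem{we} B.W. Westbury, \emph{The exceptional series through the fifth tensor
power}, arXiv:2607.16353.

\end{thebibliography}

\end{document}
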